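\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bD{\mathbb D}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\bR{\mathbb R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\e{\varepsilon}
\def\bxi{\pmb{\xi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hyperbolic Anderson model with time-independent rough noise:
a short proof of the Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the one-dimensional hyperbolic Anderson model whose noise
is constant in time and fractional in space, with Hurst index $H\in(1/4,1/2)$.
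Balan and Yuan showed that the integral of the solution over $[-R,R]$ has variance
of order $R$, obeys a central limit theorem with rate $R^{-1/2}$ in total
variation, and obeys a functional central limit theorem. We give a short proof of
these three results. The solution at a point depends on the noise only in a
bounded interval, and the maximal correlation between the noise on two such
intervals is an integrable function of their distance. Gebelein's inequality then
controls all the covariances that arise. Neither second Malliavin derivatives nor
increments of Malliavin derivatives are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In the theory of Walsh \cite{walsh} and Dalang \cite{dalang}, the solution of a
stochastic partial differential equation is a random field, and one can ask how
its integral over a large region fluctuates. Huang, Nualart and Viitasaari
\cite{HNV} answered this question for the heat equation with space-time white
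noise, by proving a quantitative central limit theorem (QCLT) with the
Malliavin--Stein method. Results for the wave equation followed; see for example
\cite{DNZ,BNQZ,BY22}. These proofs rest on pointwise moment bounds for the
Malliavin derivatives of the solution.

When the noise is rough in space, its covariance is not a measure, and such bounds
are no longer sufficient. The heat equation with rough noise was treated in
\cite{NXZ}. The wave equation was treated by Balan and Yuan \cite{BY} for
time-independent noise, and in \cite{BHWXY} for noise that is white in time. The
proof in \cite{BY} starts from the second-order Poincar\'e inequality of
\cite{NXZ}, which calls for estimates on the increments of the first derivative
and the rectangular increments of the second. These are deduced from the study of
two auxiliary wave equations with Dirac initial velocity and of some stochastic
Volterra equations.

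The purpose of this article is to prove the theorems of \cite{BY} without any of
these estimates. The equation is the {\em hyperbolic Anderson model}
\begin{equation}
\label{HAM}
\begin{cases}
\dfrac{\partial^2 u}{\partial t^2}(t,x)=\dfrac{\partial^2 u}{\partial x^2}(t,x)
+\sqrt{\theta}\,u(t,x)\dot W(x), \quad t>0,\ x\in\bR,\\[2mm]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $\theta>0$ and $H\in(\frac14,\frac12)$ are fixed throughout. Here $W$ is an
isonormal Gaussian process over the Hilbert space $\cP_0$ obtained by completing
$\cD(\bR)=C_c^\infty(\bR)$ under
\[
\langle\varphi,\psi\rangle_{\cP_0}
=c_H\int_{\bR}\cF\varphi(\xi)\overline{\cF\psi(\xi)}\,|\xi|^{1-2H}d\xi,
\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi},
\]
with $\cF\varphi(\xi)=\int_{\bR}e^{-i\xi x}\varphi(x)dx$. A {\bf solution} of
\eqref{HAM} is a square-integrable random field $u$ such that
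\begin{equation}
\label{mild}
u(t,x)=1+\sqrt{\theta}\int_0^t\int_{\bR}G_{t-s}(x-y)u(s,y)W(\delta y)ds,
\qquad G_t(x)=\tfrac12 1_{\{|x|<t\}},
\end{equation}
the integral $W(\delta y)$ being taken in the Skorohod sense. For $R>0$, we set
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,\qquad \sigma_R^2(t)=\Var\big(F_R(t)\big).
\]
We write $Z$ for a standard normal variable and
$d_{\rm TV}(X,Y)=\sup_B|\bP(X\in B)-\bP(Y\in B)|$, where $B$ runs over the Borel
sets. We will prove the following three theorems, which are the main results of
\cite{BY}.

\begin{theorem}[Limiting Covariance]
\label{th-cov}
For all $t,s\geq0$,
\[
\lim_{R\to\infty}\frac{\bE[F_R(t)F_R(s)]}{R}
=K_\theta(t,s):=2\int_{\bR}\Cov\big(u(t,z),u(s,0)\big)dz.
\]
The integral converges absolutely, and $K_\theta(t,s)$ equals the series
\eqref{K-series}. If $t>0$, then $K_\theta(t,t)>0$.
\end{theorem}

\begin{theorem}[QCLT]
\label{th-QCLT}
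For each $t>0$, there is a constant $C_{t,H,\theta}$ such that
\[
d_{\rm TV}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\leq C_{t,H,\theta}R^{-1/2}
\quad\mbox{for all } R>0.
\]
\end{theorem}

\begin{theorem}[FCLT]
\label{th-FCLT}
Each process $\{R^{-1/2}F_R(t)\}_{t\geq0}$ admits a continuous modification. As
$R\to\infty$, these modifications converge in law to a centered Gaussian process
$\cG_\theta$ with covariance function $K_\theta$, in the space $C([0,\infty))$
with the topology of locally uniform convergence.
\end{theorem}

Away from the diagonal, the covariance of the noise is a multiple of
$|x-y|^{2H-2}$. The difficulty of the rough case is that this function is not
integrable at the origin. However, it is integrable at infinity, and this is all
we need. Indeed, $u(t,x)$ and its Malliavin derivative involve only the noise near
$[x-t,x+t]$. For nearby points we simply use the Cauchy--Schwarz inequality in
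$\cP_0$, so the singularity never appears. For distant points, an elementary
computation shows that the corresponding subspaces of $\cP_0$ are almost
orthogonal, and Gebelein's inequality transfers this property to arbitrary
functionals of the noise.

Several of these ideas come from earlier work. The combination of the
Malliavin--Stein bound with Gebelein's inequality is due to Nourdin, Peccati and
Yang \cite{NPY}, who used it for sums $\sum_k\varphi(X_k)$ over a stationary
Gaussian sequence. Our Proposition \ref{prop-main} adapts their computation to
functionals of the noise on an interval. For white noises, finite speed of
propagation makes the solution finitely dependent in space. This was noted in
\cite{DNZ}, and Li and Milesis \cite{LM} recently used it to obtain rates in
Kolmogorov distance. Their argument requires independence of the noise on disjoint
sets, which fails here. The compact support of $G$ is also used in \cite{BS} to
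bound second Malliavin derivatives. The angle between the spaces generated by
fractional Brownian increments on two distant intervals was studied by Norros and
Saksman \cite{NS}. We need a version for unions of intervals, and we prove it
directly. Finally, Wang, Xia and Zheng \cite{WXZ} have shown that \eqref{HAM} is
solvable for a wider range of $H$. We keep the range of \cite{BY}, in which a
single pointwise bound on the chaos kernels is enough.

Section \ref{sec-prelim} recalls the standard facts that we use and bounds the
chaos kernels of $u$. Section \ref{sec-corr} contains the correlation estimate,
and Section \ref{sec-proofs} the proofs of the three theorems. No result of
\cite{BY} is used.

\section{Preliminaries}
\label{sec-prelim}

We write $\|X\|_p=(\bE|X|^p)^{1/p}$, where $|X|$ stands for $\|X\|_{\cP_0}$ if $X$
takes values in $\cP_0$. We fix $T>0$ and consider times in $[0,T]$. The letter
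$C$ denotes a constant depending only on $(T,H,\theta)$, whose value may change.

\subsection{Malliavin calculus}

Our reference for this section is \cite{nualart}. Let $I_n$ be the multiple Wiener
integral of order $n$, and let $\widetilde f$ be the symmetrization of $f$.
Integrals of different orders are orthogonal,
$\bE[I_n(f)I_n(g)]=n!\langle\widetilde f,\widetilde g\rangle_{\cP_0^{\otimes n}}$,
and $\|\widetilde f\|_{\cP_0^{\otimes n}}\leq\|f\|_{\cP_0^{\otimes n}}$. The
Fourier transform embeds $\cP_0^{\otimes n}$ isometrically in
$L^2(\bR^n,c_H^n\prod_j|\xi_j|^{1-2H}d\bxi)$.

Let $D$ be the Malliavin derivative, with domain $\bD^{1,2}$, and let $L^{-1}$ be
the pseudo-inverse of the Ornstein--Uhlenbeck generator. If $F$ is in the $n$-th
chaos, $n\geq1$, then $-L^{-1}F=F/n$, $\|DF\|_2^2=n\|F\|_2^2$, and
$\|F\|_4\leq3^{n/2}\|F\|_2$ (hypercontractivity). The coordinates of $DF$ in an
orthonormal basis $(e_k)$ of $\cP_0$ lie in the chaos of order $n-1$, so
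Minkowski's inequality gives
\begin{equation}
\label{hyper}
\|DF\|_4^2\leq\sum_k\|\langle DF,e_k\rangle_{\cP_0}\|_4^2
\leq3^{n-1}n\|F\|_2^2\leq 9^n\|F\|_2^2.
\end{equation}

We will use the Malliavin--Stein bound of \cite{NP} (see also Proposition 2.2 of
\cite{HNV}): if $F\in\bD^{1,2}$ has mean zero and variance $\sigma^2>0$, then
\begin{equation}
\label{stein}
d_{\rm TV}(F/\sigma,Z)\leq\frac{2}{\sigma^2}
\sqrt{\Var\big(\langle DF,-DL^{-1}F\rangle_{\cP_0}\big)}.
\end{equation}

For an open set $A\subset\bR$, let $\cP_0(A)$ be the closure of $\cD(A)$ in
$\cP_0$, and let $\cA(A)$ be the completed $\sigma$-field generated by
$\{W(\varphi);\varphi\in\cP_0(A)\}$. A square-integrable variable is
$\cA(A)$-measurable if and only if its $n$-th symmetric chaos kernel lies in
$\cP_0(A)^{\otimes n}$ for every $n$. For $f\in\cP_0(A)^{\otimes n}$, the
derivative $DI_n(f)$ is $\cA(A)$-measurable and takes values in $\cP_0(A)$. (For
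$f=\varphi^{\otimes n}$, it equals $nI_{n-1}(\varphi^{\otimes(n-1)})\varphi$. The
general case follows by linearity and density.)

The next lemma is Gebelein's inequality \cite{gebelein}, in the form used in
\cite{NPY}. We recall the proof.

\begin{lemma}
\label{lem-geb}
Let $A,A'$ be open sets and $\alpha\in[0,1]$. Suppose that
\begin{equation}
\label{angle}
|\langle\varphi,\psi\rangle_{\cP_0}|\leq\alpha\|\varphi\|_{\cP_0}\|\psi\|_{\cP_0}
\quad\mbox{for all }\varphi\in\cP_0(A),\ \psi\in\cP_0(A').
\end{equation}
If $X,X'\in L^2(\Omega)$ are measurable with respect to $\cA(A)$ and $\cA(A')$
respectively, then $|\Cov(X,X')|\leq\alpha\|X\|_2\|X'\|_2$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the orthogonal projections on $\cP_0(A),\cP_0(A')$. By
\eqref{angle}, $\pi\pi'$ has operator norm at most $\alpha$. The symmetric kernels
$f_n,g_n$ of $X,X'$ therefore satisfy
\[
|\langle f_n,g_n\rangle|=|\langle f_n,(\pi\pi')^{\otimes n}g_n\rangle|
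\leq\alpha^n\|f_n\|\,\|g_n\|\quad\mbox{in }\cP_0^{\otimes n}.
\]
Multiply by $n!$, sum over $n\geq1$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Chaos expansion of the solution}

Comparing the chaos expansions of the two sides of \eqref{mild} gives the
following standard criterion (see Theorem 2.2 of \cite{BCC} and, for this noise,
Proposition 1.4 of \cite{WXZ}). A solution exists if and only if the series
\begin{equation}
\label{chaos}
u(t,x)=1+\sum_{n\geq1}u_n(t,x),\qquad
u_n(t,x)=\theta^{n/2}I_n\big(f_n(\cdot,x;t)\big),
\end{equation}
converges in $L^2(\Omega)$ for all $(t,x)$, and it is then unique and equal to
this series. The kernels are
\begin{equation}
\label{kernel}
f_n(x_1,\ldots,x_n,x;t)=\int_{\Delta_n(t)}\prod_{j=1}^nG_{r_j}(x_{j+1}-x_j)\,d\pmb r,
\qquad x_{n+1}=x,
\end{equation}
where $\Delta_n(t)=\{\pmb r\in(0,\infty)^n;\,r_1+\ldots+r_n<t\}$. (The $r_j$ are
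the gaps between the usual ordered times.) For $\bxi\in\bR^n$, we put $\eta_0=0$
and $\eta_j=\xi_1+\ldots+\xi_j$. Since $\cF G_r(\eta)=\sin(r\eta)/\eta$,
\begin{equation}
\label{fourier}
\cF f_n(\cdot,x;t)(\bxi)=e^{-ix\eta_n}\Phi_n(\bxi;t),\qquad
\Phi_n(\bxi;t)=\int_{\Delta_n(t)}\prod_{j=1}^n\frac{\sin(r_j\eta_j)}{\eta_j}\,d\pmb r.
\end{equation}
The function $\Phi_n(\cdot;t)$ is real and continuous, and
$\Phi_n(\pmb 0;t)=t^{2n}/(2n)!$.

The following lemma is the only estimate on the solution that we need. Since
$f_n(\cdot,x;0)=0$, the case $s=0$ bounds $\Phi_n$ and $u_n$ themselves. In
particular, \eqref{chaos} converges.

\begin{lemma}
\label{lem-kernel}
Let $M_n(\bxi)=\prod_{j=1}^n(1+|\eta_j|)^{-2H}$. For $n\geq1$,
$0\leq s\leq t\leq T$, $\bxi\in\bR^n$ and $x\in\bR$,
\begin{align}
\label{Phi-bound}
|\Phi_n(\bxi;t)-\Phi_n(\bxi;s)|\prod_{j=1}^n|\xi_j|^{1/2-H}
&\leq(t-s)\frac{C^n}{n!}M_n(\bxi),\\
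\label{un-bound}
\|u_n(t,x)-u_n(s,x)\|_2&\leq(t-s)\frac{C^n}{\sqrt{n!}}.
\end{align}
\end{lemma}

\begin{proof}
The set $\Delta_n(t)\setminus\Delta_n(s)$ has volume
$(t^n-s^n)/n!\leq(t-s)C^n/n!$. On this set,
$|\sin(r_j\eta_j)/\eta_j|\leq(1+T)/(1+|\eta_j|)$. Moreover,
$|\xi_j|\leq(1+|\eta_{j-1}|)(1+|\eta_j|)$, and hence
$\prod_j|\xi_j|^{1/2-H}\leq\prod_j(1+|\eta_j|)^{1-2H}$. Multiplying these bounds
gives \eqref{Phi-bound}. The map $\bxi\mapsto(\eta_1,\ldots,\eta_n)$ preserves
Lebesgue measure, so $\int_{\bR^n}M_n^2\,d\bxi=b^n$, where
\[
b=\int_{\bR}(1+|\eta|)^{-4H}d\eta=\frac{2}{4H-1}<\infty.
\]
Thus $\|f_n(\cdot,x;t)-f_n(\cdot,x;s)\|_{\cP_0^{\otimes n}}\leq(t-s)C^n/n!$, which
implies \eqref{un-bound}.
\end{proof}

By \eqref{hyper} and \eqref{un-bound},
\begin{equation}
\label{D-bound}
N:=\sum_{n\geq1}\ \sup_{t\leq T,\,x\in\bR}\|Du_n(t,x)\|_4<\infty.
\end{equation}
By \eqref{fourier} and dominated convergence, $x\mapsto u_n(t,x)$ is continuous in
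$L^2(\Omega)$. It follows from \eqref{hyper}, \eqref{un-bound} and \eqref{D-bound}
that $u(t,x)$ is continuous in $x$ in $L^2(\Omega)$, and that $Du(t,x)$ and
$DL^{-1}u(t,x)$ are continuous in $x$ in $L^4(\Omega;\cP_0)$. Integrals of these
quantities over $[-R,R]$ are therefore limits of Riemann sums. In particular,
$F_R(t)\in\bD^{1,2}$, and the operators $D$ and $DL^{-1}$ can be taken inside the
integral.

\section{Decay of correlations}
\label{sec-corr}

In this section, we show that $u(t,x)$ is a local functional of the noise, and
that distant local functionals are weakly correlated. Let
\[
B_x=(x-T-1,\,x+T+1).
\]

\begin{lemma}
\label{lem-local}
For $t\leq T$, we have $f_n(\cdot,x;t)\in\cP_0(B_x)^{\otimes n}$. Consequently,
$u_n(t,x)$ and $Du_n(t,x)$ are $\cA(B_x)$-measurable, and
$Du_n(t,x)\in\cP_0(B_x)$ a.s.
\end{lemma}

\begin{proof}
The integrand in \eqref{kernel} vanishes unless $|x_j-x|<r_j+\ldots+r_n<t$ for all
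$j$. So $f=f_n(\cdot,x;t)$ is a bounded function supported in $[x-T,x+T]^n$. Take
a probability density $p\in\cD((-1,1))$, and put $p_\e=\e^{-1}p(\cdot/\e)$ for
$\e<1$. Then
\[
f*p_\e^{\otimes n}=\int_{[x-T,x+T]^n}f(\pmb y)\,
p_\e(\cdot-y_1)\otimes\ldots\otimes p_\e(\cdot-y_n)\,d\pmb y
\]
belongs to $\cP_0(B_x)^{\otimes n}$. Its Fourier transform is
$\cF f(\bxi)\prod_j\cF p(\e\xi_j)$. By dominated convergence, it tends to $f$ in
$\cP_0^{\otimes n}$ as $\e\to0$.
\end{proof}

The next lemma is the key step. Identity \eqref{gagliardo} and the lower bound
\eqref{lower} in its proof are familiar from the theory of fractional Sobolev
spaces; see Proposition 3.4 and Lemma 6.1 of \cite{DPV}.

\begin{lemma}
\label{lem-angle}
Let $A,A'$ be open sets of Lebesgue measure at most $\ell$, at distance $d>0$ from
each other. For all $\varphi\in\cP_0(A)$ and $\psi\in\cP_0(A')$,
\[
|\langle\varphi,\psi\rangle_{\cP_0}|
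\leq(\ell/d)^{2-2H}\|\varphi\|_{\cP_0}\|\psi\|_{\cP_0}.
\]
\end{lemma}

\begin{proof}
By density, we may assume that $\varphi\in\cD(A)$ and $\psi\in\cD(A')$. By
scaling, $\int_{\bR}|e^{i\xi h}-1|^2|h|^{2H-2}dh$ is a finite positive multiple of
$|\xi|^{1-2H}$. Hence, by Plancherel's theorem, there is $\kappa=\kappa(H)>0$ such
that for all $f,g\in\cD(\bR)$,
\begin{equation}
\label{gagliardo}
\langle f,g\rangle_{\cP_0}=\frac{\kappa}{2}\int_{\bR^2}
\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)|x-y|^{2H-2}dxdy.
\end{equation}
Since $\varphi\psi=0$, this gives
\begin{equation}
\label{upper}
|\langle\varphi,\psi\rangle_{\cP_0}|
=\kappa\left|\int_A\int_{A'}\varphi(x)\psi(y)|x-y|^{2H-2}dydx\right|
\leq\kappa\,d^{2H-2}\|\varphi\|_{L^1}\|\psi\|_{L^1}.
\end{equation}
Next, take $f=g=\varphi$ in \eqref{gagliardo}, and keep only the pairs $(x,y)$
with exactly one coordinate in $A$. For every $x$, the set
$[x-\ell,x+\ell]\setminus A$ has measure at least $\ell$. Therefore
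\begin{equation}
\label{lower}
\|\varphi\|_{\cP_0}^2\geq\kappa\int_A\varphi(x)^2\int_{A^c}|x-y|^{2H-2}dy\,dx
\geq\kappa\,\ell^{2H-1}\|\varphi\|_{L^2}^2
\geq\kappa\,\ell^{2H-2}\|\varphi\|_{L^1}^2,
\end{equation}
where the last step is the Cauchy--Schwarz inequality on $A$. The same bound holds
for $\psi$. Substituting both into \eqref{upper} proves the lemma.
\end{proof}

From now on, let
\[
\ell=4(T+1),\qquad \rho(z)=\min\big\{1,(2\ell/|z|)^{2-2H}\big\}.
\]
The function $\rho$ is even, and $\rho\in L^1(\bR)$ because $H<1/2$.

\begin{lemma}
\label{lem-corr}
Let $S,S'\subset\bR$ have one or two points each. Put $A=\bigcup_{x\in S}B_x$,
$A'=\bigcup_{x\in S'}B_x$ and $\alpha=\rho(\dist(S,S'))$. Then \eqref{angle}
holds, and
\[
|\Cov(X,X')|\leq\alpha\|X\|_2\|X'\|_2
\]
whenever $X,X'\in L^2(\Omega)$ are measurable with respect to $\cA(A)$ and
$\cA(A')$ respectively.
\end{lemma}

\begin{proof}
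Let $z=\dist(S,S')$. If $z\leq2\ell$, then $\alpha=1$ and \eqref{angle} is the
Cauchy--Schwarz inequality. Otherwise, $A$ and $A'$ have measure at most $\ell$
and are at distance $z-\ell/2\geq z/2$, so \eqref{angle} follows from Lemma
\ref{lem-angle}. The covariance bound is then Lemma \ref{lem-geb}.
\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

\subsection{Limiting covariance}

In this section, we prove Theorem \ref{th-cov}. Fix $t,s\in[0,T]$.

\medskip

{\bf Step 1. (existence of the limit)} Let
$\Psi_n(\bxi;t)=\widetilde\Phi_n(\bxi;t)\prod_j|\xi_j|^{1/2-H}$. By
\eqref{fourier}, $\bE[u_n(t,x)u_n(s,y)]=q_n(x-y)$, where
\begin{equation}
\label{qn}
q_n(z)=\theta^nc_H^n\,n!\int_{\bR^n}e^{-iz(\xi_1+\ldots+\xi_n)}
\Psi_n(\bxi;t)\Psi_n(\bxi;s)\,d\bxi.
\end{equation}
Lemmas \ref{lem-kernel}, \ref{lem-local} and \ref{lem-corr} give
$|q_n(z)|\leq\rho(z)C^n/n!$. Hence $q(z)=\sum_{n\geq1}q_n(z)=\Cov(u(t,z),u(s,0))$
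is integrable, and by dominated convergence,
\[
\frac{\bE[F_R(t)F_R(s)]}{R}=\int_{\bR}\Big(2-\frac{|z|}{R}\Big)_+q(z)dz
\longrightarrow2\int_{\bR}q(z)dz=2\sum_{n\geq1}\int_{\bR}q_n(z)dz.
\]

{\bf Step 2. (series formula and positivity)} We equip the hyperplane
$\Sigma_n=\{\xi_1+\ldots+\xi_n=0\}$ with the measure
$\nu_n=d\xi_1\ldots d\xi_{n-1}$, which is invariant under permutations of the $n$
coordinates. (For $n=1$, it is the unit mass at $0$.) Let
$\pmb e=(0,\ldots,0,1)$. By \eqref{qn}, $q_n$ is the Fourier transform of the
integrable function
\[
g_n(\lambda)=\theta^nc_H^n\,n!\int_{\Sigma_n}
\Psi_n(\bxi+\lambda\pmb e;t)\Psi_n(\bxi+\lambda\pmb e;s)\,\nu_n(d\bxi).
\]
If $|\lambda|\leq1$, adding $\lambda\pmb e$ changes any partial sum of the
coordinates, in any order, by at most $1$. So \eqref{Phi-bound} bounds each factor
of the integrand by $C^n\widetilde M_n(\bxi)$. Since
$\int\widetilde M_n^2\,d\nu_n\leq\int M_n^2\,d\nu_n=b^{n-1}$, dominated
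convergence shows that $g_n$ is continuous at $0$. As $q_n$ is integrable, the
Fourier inversion formula holds at that point: $\int_{\bR}q_n(z)dz=2\pi g_n(0)$.
Finally, $g_1(0)=0$ because $\Psi_1(0;t)=0$. We conclude that
\begin{equation}
\label{K-series}
K_\theta(t,s)=4\pi\sum_{n\geq2}\theta^nc_H^n\,n!\int_{\Sigma_n}
\widetilde\Phi_n(\bxi;t)\widetilde\Phi_n(\bxi;s)
\prod_{j=1}^n|\xi_j|^{1-2H}\,\nu_n(d\bxi).
\end{equation}
Writing out the symmetrizations and the time integrals turns \eqref{K-series} into
the expression given in \cite{BY}.

If $s=t>0$, all the terms of \eqref{K-series} are non-negative. The term $n=2$ is
positive, since $\widetilde\Phi_2(\cdot;t)$ is continuous and equals $t^4/24$ at
the origin. Hence $K_\theta(t,t)>0$. \qed

\subsection{Quantitative CLT}

We state the main estimate for linear combinations of several times, so that it
can also be used for Theorem \ref{th-FCLT}.

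\begin{proposition}
\label{prop-main}
Let $t_1,\ldots,t_m\in[0,T]$ and $a_1,\ldots,a_m\in\bR$ with $\sum_k|a_k|\leq1$.
Let $Q_R=\sum_ka_kF_R(t_k)$. If $\Var(Q_R)>0$, then
\[
d_{\rm TV}\left(\frac{Q_R}{\sqrt{\Var(Q_R)}},Z\right)
\leq\frac{C\sqrt R}{\Var(Q_R)}.
\]
\end{proposition}

\begin{proof}
Let $X(x)=\sum_ka_k(u(t_k,x)-1)$, and define
\[
U(x)=DX(x)=\sum_{k,n}a_k\,Du_n(t_k,x),\qquad
V(x)=-DL^{-1}X(x)=\sum_{k,n}\frac{a_k}{n}\,Du_n(t_k,x).
\]
By \eqref{D-bound}, $\|U(x)\|_4\leq N$ and $\|V(x)\|_4\leq N$. By Lemma
\ref{lem-local}, $U(x)$ and $V(x)$ are $\cA(B_x)$-measurable and take values in
$\cP_0(B_x)$. We have
\[
\langle DQ_R,-DL^{-1}Q_R\rangle_{\cP_0}=\int_{[-R,R]^2}\gamma(x,y)\,dxdy,
\qquad\gamma(x,y)=\langle U(x),V(y)\rangle_{\cP_0}.
\]

We apply Lemma \ref{lem-corr} twice. First, with $S=\{x\}$ and $S'=\{y\}$,
inequality \eqref{angle} gives
$|\gamma(x,y)|\leq\rho(x-y)\|U(x)\|_{\cP_0}\|V(y)\|_{\cP_0}$ a.s. Hence
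\[
\|\gamma(x,y)\|_2\leq N^2\rho(x-y).
\]
Second, $\gamma(x,y)$ is $\cA(B_x\cup B_y)$-measurable. Taking $S=\{x,y\}$ and
$S'=\{x',y'\}$, we get
\begin{align*}
\big|\Cov\big(\gamma(x,y),\gamma(x',y')\big)\big|
&\leq N^4\rho(x-y)\rho(x'-y')\\
&\quad\times\big[\rho(x-x')+\rho(x-y')+\rho(y-x')+\rho(y-y')\big].
\end{align*}
In each of the four resulting terms, the three factors $\rho$ link the four
variables in a chain. Integrating three variables over $\bR$ and the last one over
$[-R,R]$, we obtain
\[
\Var\big(\langle DQ_R,-DL^{-1}Q_R\rangle_{\cP_0}\big)
\leq8N^4\|\rho\|_{L^1}^3\,R.
\]
The result now follows from \eqref{stein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-QCLT}]
The normalization makes sense for all $R>0$, since the first chaos alone gives
\[
\sigma_R^2(t)\geq\theta c_H\int_{\bR}\frac{4\sin^2(R\xi)}{\xi^2}\,
\Phi_1(\xi;t)^2|\xi|^{1-2H}d\xi>0.
\]
By Theorem \ref{th-cov}, there is $R_0=R_0(t,H,\theta)$ such that
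$\sigma_R^2(t)\geq K_\theta(t,t)R/2$ for $R\geq R_0$. For these $R$, we apply
Proposition \ref{prop-main} with $T=t$ and $Q_R=F_R(t)$. For $R<R_0$, the total
variation distance is at most $1\leq(R_0/R)^{1/2}$.
\end{proof}

\subsection{Functional CLT}

In this section, we prove Theorem \ref{th-FCLT}.

\medskip

{\bf Step 1. (tightness)} Let $0\leq s\leq t\leq T$. The centered variable
$u(t,x)-u(s,x)$ is $\cA(B_x)$-measurable, and by \eqref{un-bound} its $L^2$-norm
is at most $C(t-s)$. By Lemma \ref{lem-corr},
\[
\bE|F_R(t)-F_R(s)|^2\leq C(t-s)^2\int_{[-R,R]^2}\rho(x-y)\,dxdy\leq CR\,(t-s)^2.
\]
Moreover, $F_R(0)=0$. Since the exponent of $t-s$ exceeds $1$, Kolmogorov's
criterion (Theorems 12.3 and 12.4 of \cite{billingsley}) shows that the processes
$R^{-1/2}F_R$ have continuous modifications, which form a tight family in
$C([0,T])$. As $T$ is arbitrary, the same holds in $C([0,\infty))$.

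\medskip

{\bf Step 2. (finite-dimensional convergence)} Let $Q_R$ be as in Proposition
\ref{prop-main}. By Theorem \ref{th-cov},
\[
\Var(Q_R)/R\longrightarrow v:=\sum_{j,k}a_ja_kK_\theta(t_j,t_k).
\]
If $v=0$, then $R^{-1/2}Q_R\to0$ in $L^2(\Omega)$. If $v>0$, Proposition
\ref{prop-main} shows that $R^{-1/2}Q_R$ converges in law to $N(0,v)$. By the
Cram\'er--Wold theorem, the finite-dimensional distributions of $R^{-1/2}F_R$
converge to those of $\cG_\theta$. Together with Step 1, this proves the theorem.
\qed

\begin{thebibliography}{99}

\bibitem{BCC} Balan, R. M., Chen, L. and Chen, X. (2022). Exact asymptotics of the
stochastic wave equation with time-independent noise. {\em Ann. Inst. Henri
Poincar\'e Probab. Stat.} {\bf 58}, 1590--1620.

\bibitem{BHWXY} Balan, R. M., Huang, J., Wang, X., Xia, P. and Yuan, W. (2025).
Gaussian fluctuations for the wave equation under rough random perturbations.
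{\em Stochastic Process. Appl.} {\bf 182}, 104569.

\bibitem{BNQZ} Balan, R. M., Nualart, D., Quer-Sardanyons, L. and Zheng, G. (2022).
The hyperbolic Anderson model: moment estimates of the Malliavin derivatives and
applications. {\em Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 10}, 757--827.

\bibitem{BS} Balan, R. M. and Stephenson, W. D. (2026). Gaussian fluctuations for
the stochastic wave equation with drift. Preprint, arXiv:2609.21258.

\bibitem{BY22} Balan, R. M. and Yuan, W. (2022). Spatial integral of the solution
to hyperbolic Anderson model with time-independent noise. {\em Stochastic Process.
Appl.} {\bf 152}, 177--207.

\bibitem{BY} Balan, R. M. and Yuan, W. (2024). Hyperbolic Anderson model with
time-independent rough noise: Gaussian fluctuations. {\em Electron. J. Probab.}
{\bf 29}, paper no. 177. We refer to the version of May 2023, arXiv:2305.05043.

\bibitem{billingsley} Billingsley, P. (1968). {\em Convergence of Probability
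Measures}. Wiley, New York.

\bibitem{dalang} Dalang, R. C. (1999). Extending the martingale measure stochastic
integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J.
Probab.} {\bf 4}, paper no. 6.

\bibitem{DNZ} Delgado-Vences, F., Nualart, D. and Zheng, G. (2020). A central
limit theorem for the stochastic wave equation with fractional noise. {\em Ann.
Inst. Henri Poincar\'e Probab. Stat.} {\bf 56}, 3020--3042.

\bibitem{DPV} Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012). Hitchhiker's
guide to the fractional Sobolev spaces. {\em Bull. Sci. Math.} {\bf 136},
521--573.

\bibitem{gebelein} Gebelein, H. (1941). Das statistische Problem der Korrelation
als Variations- und Eigenwertproblem und sein Zusammenhang mit der
Ausgleichsrechnung. {\em Z. Angew. Math. Mech.} {\bf 21}, 364--379.

\bibitem{HNV} Huang, J., Nualart, D. and Viitasaari, L. (2020). A central limit
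theorem for the stochastic heat equation. {\em Stochastic Process. Appl.}
{\bf 130}, 7170--7184.

\bibitem{LM} Li, R. and Milesis, D. (2026). Gaussian fluctuations of measurable
observables of stochastic partial differential equations. Preprint,
arXiv:2612.17288.

\bibitem{NS} Norros, I. and Saksman, E. (2009). Local independence of fractional
Brownian motion. {\em Stochastic Process. Appl.} {\bf 119}, 3155--3172.

\bibitem{NP} Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos.
{\em Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{NPY} Nourdin, I., Peccati, G. and Yang, X. (2019). Berry-Esseen bounds in
the Breuer-Major CLT and Gebelein's inequality. {\em Electron. Commun. Probab.}
{\bf 24}, paper no. 34.

\bibitem{nualart} Nualart, D. (2006). {\em The Malliavin Calculus and Related
Topics}. Second edition. Springer, Berlin.

\bibitem{NXZ} Nualart, D., Xia, P. and Zheng, G. (2022). Quantitative central
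limit theorems for the parabolic Anderson model driven by colored noises.
{\em Electron. J. Probab.} {\bf 27}, paper no. 120.

\bibitem{walsh} Walsh, J. B. (1986). An introduction to stochastic partial
differential equations. {\em Lecture Notes in Math.} {\bf 1180}, 265--439.
Springer, Berlin.

\bibitem{WXZ} Wang, X., Xia, P. and Zheng, G. (2026). Hyperbolic Anderson model
with time-independent rough noise: solvability and exact asymptotics. Preprint,
arXiv:2611.37469.

\end{thebibliography}

\end{document}
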